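\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\{1,\ldots,n\}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The sharp barycentric inequality for two independent random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp barycentric inequality of Naor and Oleszkiewicz. It also determines the optimal constant for $\ell_\infty$, which they left open.
\end{abstract}

\maketitle

\section{Introduction}

The scalars may be real or complex, and random vectors are assumed to be strongly measurable. For a Banach space $(F,\|\cdot\|_F)$ and $p\in[1,\infty)$, the norm of a random vector $W\in L_p(F)$ is $\|W\|_{L_p(F)}=(\E[\|W\|_F^p])^{1/p}$.

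If two independent random vectors are close to each other on average, how close must they both be to a single deterministic point? Naor and Oleszkiewicz gave the following answer \cite[Theorem~1.1]{NO20}.

\begin{theorem}\label{thm:main}
For every $p\in[1,\infty)$, every Banach space $F$ and all independent $X,Y\in L_p(F)$,
\begin{equation}\label{eq:main}
\inf_{z\in F}\E\left[\|X-z\|_F^p+\|Y-z\|_F^p\right]\le \frac{3^p}{2^{p-1}}\,\E\left[\|X-Y\|_F^p\right].
\end{equation}
For no $p\in[1,\infty)$ does~\eqref{eq:main} hold in all Banach spaces with a smaller constant.
\end{theorem}

The inequality itself is quick, and we keep the argument of~\cite{NO20} for it. Most of the work in~\cite{NO20}, which contains the only earlier proof that we know of, goes into the optimality of the constant. There, two sets of vectors are constructed in a hyperplane of $\ell_\infty^{2n}$. An arbitrary center $z$ is averaged over an action of $S_n\times S_n$, and the equation of the hyperplane is then used to reduce the minimization to one variable.

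We replace all of this by a pair $X,Y$ in $\ell_\infty^n$ for which $Y$ has the law of $-X$. For such a pair the origin is a best center, by convexity, so there is nothing to minimize. This remains true in every larger space. Hence the proof also shows that \emph{the constant in~\eqref{eq:main} is optimal for $F=\ell_\infty$}, which answers the question posed after Theorem~1.1 in~\cite{NO20}. The results of~\cite{NO20} on $L_q$ and on interpolation spaces are not treated here.

\subsection{Geometric motivation}
The complete bipartite graph $\mathsf{K}_{n,n}$ serves in~\cite[Proposition~2.3]{NO20} as the extremal example for a version of~\eqref{eq:main} in metric spaces. Delete a perfect matching from it, with $n\ge 3$. Two independent uniformly random vertices from opposite sides are still adjacent with probability $1-1/n$. However, the vertices now split into $n$ pairs at distance $3$, and no point of any ambient space is at distance less than $3/2$ from both members of a pair. This accounts for the constant $2(3/2)^p$. The vectors $\pm v_i$ of Section~\ref{sec:proof} are, up to scaling and translation, the image of this graph under the classical Fr\'echet map that lists the distances to the vertices of one side.

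\subsection{Probabilistic discussion}
The left hand side of~\eqref{eq:main} depends only on the separate laws of $X$ and $Y$, while the right hand side uses their independence. So it suffices to find two laws that are at distance about $2$ when sampled independently, and at distance $6$ under some other coupling. Our second coupling is $(X,-X)$.

Two earlier examples are close to ours. The coordinate pattern $(3,-1,\ldots,-1)$ that we use already appears, after rescaling and as $n\to\infty$, in one block of the vectors of~\cite{NO20}. Also, Johnson~\cite{Joh15} (see~\cite[Section~2]{Pin15}) showed that $\E\|X-X'\|\le\E\|X+X'\|$ can fail for i.i.d.\ $X,X'$, by choosing them uniformly from $n$ vectors whose pairwise sums are short. The vectors $v_i$ below are of this kind. In Johnson's example each vector is as long as a sum of two distinct ones, which gives a constant of at most $2$ in~\eqref{eq:main}; here it is longer by the factor $3/2$.

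\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

As in~\cite{NO20}, take $z=\frac12\E[X]+\frac12\E[Y]$. By independence, $X-z=\E[X-Y\,|\,X]-\frac12\E[X-Y]$. The triangle inequality and Jensen's inequality therefore give
\[
\|X-z\|_{L_p(F)}\le \frac32\|X-Y\|_{L_p(F)}.
\]
The same bound holds for $Y-z$, and adding the $p$'th powers yields~\eqref{eq:main}.

For optimality, let $e_1,\ldots,e_n$ be the standard basis of $F=\ell_\infty^n$, write $\1=e_1+\ldots+e_n$, and set
\[
v_i\eqdef 4e_i-\1=(-1,\ldots,-1,3,-1,\ldots,-1).
\]
Then $\|v_i\|_F=3$. If $i\ne j$, then every coordinate of $v_i+v_j$ is $\pm2$, so $\|v_i+v_j\|_F=2$. Let $X=v_I$ and $Y=-v_J$, where $I,J$ are independent and uniformly distributed on $\n$. Since $I=J$ with probability $1/n$,
\begin{equation}\label{eq:close}
\E\left[\|X-Y\|_F^p\right]=\Big(1-\frac1n\Big)2^p+\frac{6^p}{n}\xrightarrow[n\to\infty]{}2^p.
\end{equation}
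On the other hand, $Y$ has the law of $-X$, so by the convexity of $\|\cdot\|_F^p$ every $z\in F$ satisfies
\begin{equation}\label{eq:far}
\E\left[\|X-z\|_F^p+\|Y-z\|_F^p\right]=\E\left[\|X-z\|_F^p+\|X+z\|_F^p\right]\ge 2\,\E\left[\|X\|_F^p\right]=2\cdot 3^p.
\end{equation}
Thus no constant smaller than $2\cdot3^p/2^p=3^p/2^{p-1}$ is possible in~\eqref{eq:main}.\qed

\medskip

Nothing changes in~\eqref{eq:close} and~\eqref{eq:far} if $F$ is any space that contains $\ell_\infty^n$ isometrically. The constant is therefore optimal for $\ell_\infty$ and for $c_0$. More generally, we have the following statement.

\begin{proposition}\label{prop:cotype}
If $F$ does not have finite cotype, then for every $p\in[1,\infty)$ the constant in~\eqref{eq:main} is optimal for $F$.
\end{proposition}

\begin{proof}
Regard $F$ as a real space. The Maurey--Pisier theorem~\cite{MP76} states that if $F$ does not have finite cotype, then for every $n\in\mathbb{N}$ and $\e>0$ there is a linear map $T$ from real $\ell_\infty^n$ to $F$ such that $\|x\|_\infty\le\|Tx\|_F\le(1+\e)\|x\|_\infty$ for all $x$. Replace the above $X,Y$ by $TX,TY$. The expectation in~\eqref{eq:close} grows by a factor of at most $(1+\e)^p$. The lower bound $2\cdot 3^p$ in~\eqref{eq:far} still holds for all $z\in F$, because $TY$ has the law of $-TX$ and $\|TX\|_F\ge3$. Now let $n\to\infty$ and $\e\to0$.
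\end{proof}

\begin{remark}
In the example of~\cite{NO20} the distance $\|X-Y\|_\infty$ is constant. No such example can show optimality for $\ell_\infty$. Indeed, suppose that $X,Y$ are independent, take finitely many values in real $\ell_\infty^N$, and satisfy $\|X-Y\|_\infty=D$ almost surely. By the triangle inequality, the union of their supports has diameter at most $2D$. The center of the smallest coordinate box containing it is thus within distance $D$ of each of its points, so the left hand side of~\eqref{eq:main} is at most $2D^p$. Allowing a larger distance on the rare event $\{I=J\}$ is what removes the need for a hyperplane. The price is slower convergence in $n$ when $p$ is large. This plays no role in Theorem~\ref{thm:main}, but the example of~\cite{NO20} remains the better one for the estimate on subspaces of $L_q$ in~\cite[Remark~2.1]{NO20}.
\end{remark}

\begin{thebibliography}{9}

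\bibitem{Joh15}
W.~B. Johnson.
\newblock Answer to ``An inequality for two independent identically distributed random vectors in a normed space''.
\newblock MathOverflow, 2015. \url{https://mathoverflow.net/questions/208194}.

\bibitem{MP76}
B.~Maurey and G.~Pisier.
\newblock S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach.
\newblock {\em Studia Math.}, 58(1):45--90, 1976.

\bibitem{NO20}
A.~Naor and K.~Oleszkiewicz.
\newblock Moments of the distance between independent random vectors.
\newblock In {\em Geometric Aspects of Functional Analysis}, volume 2266 of {\em Lecture Notes in Math.}, pages 229--256. Springer, 2020.
\newblock Statement numbers refer to arXiv:1905.01274.

\bibitem{Pin15}
I.~Pinelis.
\newblock Explicit additive decomposition of norms on $\mathbb{R}^2$.
\newblock arXiv:1506.00537, 2015.

\end{thebibliography}

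\end{document}
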